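\documentclass[prd,preprint,tightenlines,nofootinbib,amsfonts,amsmath]{revtex4}

\begin{document}

\title{Arbitrary tensor Galileons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $p$-form Galileons extend to gauge fields of arbitrary Young symmetry and to field equations of any fixed derivative order $N$, and that the extension is exhaustive. For any set of tensor fields in any dimension, every gauge invariant, Lorentz covariant Lagrangian field equation containing only $N$-th derivatives comes from actions with $N$ Levi-Civita symbols. We count these actions exactly and determine which of them have a strictly gauge invariant Lagrangian. The case $N=s$ is a Lovelock theorem for spin $s$. For $N=2$ we obtain all Galileon interactions of massless bosons, including those in Fronsdal-Labastida form. Fields with more than two columns have none, while two-column $(p,q)$ tensors have new ones whenever $p-q\geq3$, even when their rank is odd. Explicit examples are given.
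\end{abstract}


\maketitle

\section{Introduction}
\label{sec1}

The $p$-form Galileons of Ref.~\cite{DDE}, like the scalar ones before them~\cite{NRT}, rest on a pair of Levi-Civita symbols,
\begin{equation}
I=\int d^Dx\,\varepsilon^{\mu\nu\dots}\varepsilon^{\alpha\beta\dots}\,
F_{\mu\nu\dots}F_{\alpha\beta\dots}
(\partial_\rho F_{\gamma\delta\dots}\dots)(\partial_\epsilon F_{\sigma\tau\dots}\dots),
\label{pform}
\end{equation}
where $F=dA$. Their field equations contain second derivatives and nothing else, because each $\varepsilon$ can absorb only one derivative of a given potential. The same mechanism operates in the linearized Lovelock actions~\cite{Hinterbichler} and, with a single $\varepsilon$, in the Abelian Chern-Simons ones, whose equations are of purely first order. One would like to know how far this pattern extends, and whether anything lies outside it.

Several partial answers are known. A single vector has no Galileon self-interaction~\cite{DGMW}, but a 3-form does~\cite{DMS}. Reference~\cite{DMS} also bounded the number of single $p$-form models by multiplicities of two-column Young diagrams, and Ref.~\cite{DGMS} completed their list for $D\leq11$, finding a cubic 4-form theory. For the linearized graviton, the Lovelock terms are the only second order ones~\cite{BaiXing}. The step to mixed symmetry was taken in Ref.~\cite{CKRS} (see also~\cite{Karagiannis}), where (\ref{pform}) was rewritten with anticommuting variables and extended to tensors with two columns of heights $p\geq q$. The resulting self-interactions require even $p+q$, and an even number of fields unless $p=q$. Higher order analogues for more columns were considered in Ref.~\cite{CKS}. These mixed-symmetry models were obtained from an ansatz, with no proof of completeness.

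Here we solve the flat space problem for all Young symmetries, all mixtures of species, all dimensions and all derivative orders $N$. The actions and their number are given in Sec.~\ref{sec2}, and Sec.~\ref{sec3} proves that there are no others. The key fact is that a Galileon vertex depends on the momenta only through their exterior product. For fields without gauge symmetry or Lorentz structure, such powers of determinants are Olver's hyperjacobians~\cite{Olver}, and we borrow the momentum space approach of that work. Scalar models with the associated polynomial shift symmetries were studied in~\cite{shift}. Sections~\ref{sec4} and~\ref{sec5} work out the consequences at second and higher order.

The usual two-derivative description of higher spins has a smaller, trace-constrained, gauge symmetry, and so might escape this classification. We show in Sec.~\ref{sec6} that at second order it does not.

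\section{Tensor actions}
\label{sec2}

Consider finitely many commuting tensor fields in $D$-dimensional Minkowski space, each with the symmetry of a Young diagram $Y$. We write $Y_1\geq Y_2\geq\dots$ for the row lengths, so that $Y_1$ is also the number of columns, $|Y|$ for the rank, and $Y^t$ for the transposed diagram. The gauge transformations are
\begin{equation}
\delta\varphi=P_Y(\partial\xi),
\label{gauge}
\end{equation}
where $P_Y$ is the Young projector, $\xi$ is an arbitrary tensor of rank $|Y|-1$, and the derivative index may stand in any position. This covers scalars (no $\xi$), forms, the linearized graviton and the general gauge fields of~\cite{dWF,BB}.

By a \emph{Galileon of order} $N\geq1$ we mean a local action whose Euler-Lagrange expressions are smooth functions of the $N$-th derivatives of the fields alone, are invariant under (\ref{gauge}), and are covariant under the connected Lorentz group. They are then unchanged when the fields are shifted by polynomials of degree less than $N$, which for $N=2$ is the Galilean symmetry. We identify actions having the same equations and discard tadpoles, i.e., constant terms in the equations. The Lagrangian itself need not be invariant.

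To write the models, we use $N$ anticommuting vectors $\theta^{A\mu}$, $A=1,\dots,N$, as in~\cite{CKRS,CKS}, and set
\begin{equation}
d_A=\theta^{A\mu}\partial_\mu,\qquad
\mathcal D=d_1\cdots d_N,\qquad
\Omega=\theta^{N-1}\!\cdot\theta^{N}+\theta^{N-3}\!\cdot\theta^{N-2}+\dots
\end{equation}
For odd $N$, $\theta^1$ does not appear in $\Omega$. Let $\Phi=\varphi_{\mu_1\mu_2\dots}\theta^{A_1\mu_1}\theta^{A_2\mu_2}\cdots$ denote any one of the fields, contracted with \emph{any} choice of labels $A_1,A_2,\dots$ The actions are
\begin{equation}
I=\int d^Dx\,d^{ND}\theta\;e^{\Omega}\,
(\mathcal D\Phi_1)\cdots(\mathcal D\Phi_{n-1})\,\Phi_n .
\label{action}
\end{equation}
In index language, the Berezin integral supplies $N$ symbols $\varepsilon$, and each $\mathcal D$ gives one derivative index to each of them. The indices of the fields are distributed freely among the $\varepsilon$'s, and $e^\Omega$ contracts the leftover ones between paired $\varepsilon$'s.

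Each action (\ref{action}) is a Galileon. If $\Phi_i$ is varied and its $\mathcal D$ integrated by parts, all the $d_A$ must land on $\Phi_n$, because $d_A\mathcal D=0$. The field equations are thus products of factors $\mathcal D\Phi$. These are gauge invariant, since (\ref{gauge}) changes $\Phi$ by a sum of $d_A$-exact terms.

Many of these actions vanish or are proportional to one another. To count them, let $E$ be the complexified space of covectors, $S_YE$ the tensors of symmetry $Y$, and $\mathcal F$ the direct sum of the $S_YE$ over all species. Decompose under $GL(E)$
\begin{equation}
\mathcal F_n\equiv
\begin{cases}
\mathrm{Sym}^n\mathcal F & (N\text{ even})\\
\Lambda^n\mathcal F & (N\text{ odd})
\end{cases}
\quad=\ \bigoplus_Z m_Z\,S_ZE .
\label{pleth}
\end{equation}
Our main result is the following. \emph{Every Galileon of order $N$ is a linear combination of the actions (\ref{action}) with $2\leq n\leq D+1$. The number of independent ones containing $n$ fields is}
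\begin{equation}
\sum_Z m_Z,\qquad
N\geq Z_1\geq\dots\geq Z_{D-n+1}\geq0,\qquad Z_i\equiv N\ (\mathrm{mod}\ 2),
\label{count}
\end{equation}
\emph{where $Z$ has no further rows.} In particular, Galileons of even order conserve parity, and those of odd order are parity odd. No field with more than $N$ columns can occur, since each $Z$ contains the diagrams of the fields that produce it.

\section{Completeness}
\label{sec3}

We first determine the momentum dependence, for which neither gauge nor Lorentz invariance is needed. Take a background with arbitrary constant $N$-th derivatives. The $n$-th variation of the action around it is a symmetric multilinear functional with constant coefficients. Its Fourier transform is a vertex $V(k_1,\dots,k_n;e_1,\dots,e_n)$, polynomial on the hyperplane $\sum k_i=0$, linear in each polarization $e_i\in\mathcal F$, and symmetric under permutations of the pairs $(k_i,e_i)$.

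If $k_n$ is eliminated, $V$ is the symbol of the $(n-1)$-th derivative of the field equations. It is therefore homogeneous of degree $N$ in each of $k_1,\dots,k_{n-1}$. By symmetry, the same holds if $k_j$ is eliminated instead. In terms of $k_1,\dots,k_{n-1}$, these two statements read
\begin{equation}
k_i\cdot\frac{\partial V}{\partial k_i}=NV,\qquad
k_i\cdot\Bigl(\frac{\partial V}{\partial k_i}-\frac{\partial V}{\partial k_j}\Bigr)=NV
\quad(i\neq j).
\end{equation}
Hence $k_i\cdot\partial V/\partial k_j=N\delta_{ij}V$, which integrates to
\begin{equation}
V(gk;e)=(\det g)^N\,V(k;e)
\label{det}
\end{equation}
for every $g\in GL(n-1)$ mixing the momenta at \emph{fixed} polarizations.

It follows that $V$ vanishes on linearly dependent $k_1,\dots,k_{n-1}$, hence identically if $n>D+1$. As the background was arbitrary, the field equations are polynomials of degree at most $D$. Each homogeneous part is separately a Galileon, and is fixed by its vertex at zero background, which we consider from now on. A transposition of two of the $n$ momenta acts on $k_1,\dots,k_{n-1}$ with determinant $-1$. By (\ref{det}), $V$ is thus symmetric in the polarizations alone for even $N$, and antisymmetric for odd $N$. In other words, it is a linear form on $\mathcal F_n$.

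Next we impose gauge invariance. It says that $V=0$ when $e_1=P_Y(k_1\xi)$. By (\ref{det}), $k_1$ can here be replaced by \emph{any} vector of the space $W$ spanned by the momenta, and the same applies to each leg. The tensors $P_Y(k\,\xi)$ with $k\in W$ span the kernel of $S_YE\to S_Y(E/W)$. Therefore $V$ depends on the polarizations only modulo $W$. Since (\ref{pleth}) is compatible with the projection $E\to E/W$, this holds separately on each summand $S_ZE$.

The problem is now reduced to the following lemma, a form of the Borel-Weil theorem. We view $S_ZE$ as the span of the tensors
\begin{equation}
e_Z(v)=\bigotimes_A\,(v_1\wedge\dots\wedge v_{Z^t_A}),\qquad v_i\in E,
\end{equation}
with one factor per column. Let $1\leq m\leq D$ and $w=k_1\wedge\dots\wedge k_m$. \emph{Suppose that $f(k_1,\dots,k_m;e)$ is polynomial in the $k_i$, is linear in $e\in S_ZE$, obeys $f(gk;e)=(\det g)^Nf(k;e)$, and depends on $e$ only modulo the span $W$ of the $k_i$. Then $f=0$ if $Z$ has more than $N$ columns or more than $D-m$ rows. Otherwise}
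\begin{equation}
f(k;e)=\tau(w^N e)
\label{BW}
\end{equation}
\emph{for a unique linear form $\tau$ on $S_{\hat Z}E$.} Here $\hat Z$ is $Z$ with $m$ rows of length $N$ placed on top, and $w^Ne$ is obtained by wedging $w$ into each of the $N$ (possibly empty) columns of $e$.

The bound on the rows is clear, because $\dim(E/W)=D-m$ for generic momenta. For the rest, note that $f$ is determined by the polynomial $f(k;e_Z(v))$ in the $D$ vectors $k_1,\dots,k_m,v_1,\dots,v_{D-m}$. Its degrees in these vectors are $(N,\dots,N,Z_1,Z_2,\dots)$. It is unchanged when a multiple of any vector is added to a later one: for two $k$'s by the determinant rule, for a $k$ and a $v$ by gauge invariance, and for two $v$'s by antisymmetry. It is therefore a highest weight vector for the $GL(D)$ that mixes the $D$ vectors. Now the polynomials in $D$ vectors decompose as $\bigoplus_X(S_XE)^*\otimes S_X\mathbb C^D$~\cite{GW}. So a nonzero highest weight vector must have non-increasing degrees, whence $Z_1\leq N$, and it equals $\tau(e_{\hat Z}(k,v))$ for a unique $\tau$. Since $e_{\hat Z}(k,v)=w^Ne_Z(v)$, this is (\ref{BW}).

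Applying the lemma with $m=n-1$, we find that $V$ amounts to one form $\tau$ for each copy of each allowed $S_ZE$ in (\ref{pleth}). By uniqueness, $V$ is Lorentz invariant exactly when all these $\tau$ are. We use the classical fact~\cite{GW} that $S_XE$ carries an $SO(D)$-invariant linear form if and only if the $D$ row lengths of $X$, zeros included, have the same parity, and that the form is then unique up to scale. The first row of $\hat Z$ has length $N$, so this is the condition in (\ref{count}).

It remains to recognize the actions. For such a $\hat Z$, the columns come in pairs of equal height, except for a first column of height $D$ when $N$ is odd. Contract paired columns with the metric, and the unpaired one with $\varepsilon$. This gives an invariant form that does not vanish on $e_{\hat Z}$ of an orthonormal frame, so it is $\tau$ up to scale. It is also the contraction performed by $\int d^{ND}\theta\,e^\Omega$. By Schur-Weyl duality, every equivariant map $\mathcal F_n\to S_ZE$ is a linear combination of ways of distributing the indices of the fields among antisymmetrized columns, that is, of choices of labels in the $\Phi_i$. Finally, the $n-1$ operators $\mathcal D$ in (\ref{action}) wedge $w$ into every column. Thus each solution $V$ is the vertex of a combination of the actions (\ref{action}), and conversely all of those are Galileons. This proves both completeness and (\ref{count}). [The maps involved are real, so complexification has not changed the count.]

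\section{Second order actions}
\label{sec4}

For even $N$, the redundancy of (\ref{action}) has a simple origin. The measure, $\mathcal D$ and $\Omega$ are invariant under the symplectic group $Sp(N)$ acting on the label $A$. The Grassmann algebra decomposes as $\bigoplus_YS_YE\otimes S_{Y^t}\mathbb C^N$~\cite{Howe}, so the various $\Phi$ made from one field form a multiplet $S_{Y^t}\mathbb C^N$, commuting or anticommuting according to the parity of $|Y|$. The even operator $\mathcal D$ can be moved by parts from any factor of (\ref{action}) to the undifferentiated one. Hence the action depends only on the monomial $\Phi_1\cdots\Phi_n$, and only through its $Sp(N)$-invariant projection.

Fix the species in the vertex, and let $R$ be the sum of the ranks of its $n$ fields. \emph{For even $N$, the map from $Sp(N)$ invariants of these multiplets to Galileons is onto, and it is one-to-one if}
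\begin{equation}
D\geq n-1+R/2 .
\label{threshold}
\end{equation}
We have just shown that it is onto. When (\ref{threshold}) holds, the limit on the number of rows in (\ref{count}) is automatic, so the number of Galileons is the sum of $m_Z$ over all $Z$ with even rows and $Z_1\leq N$. Transposing all diagrams in a plethysm $\mathrm{Sym}^jS_Y$ gives $\mathrm{Sym}^jS_{Y^t}$ for even $|Y|$ and $\Lambda^jS_{Y^t}$ for odd $|Y|$~\cite{Macdonald}. So $m_Z$ is also the multiplicity of $S_{Z^t}\mathbb C^N$ among the polynomials in the $\Phi$'s. That representation contains one $Sp(N)$ invariant if the rows of $Z$ are even, and none otherwise~\cite{GW}. The two spaces therefore have the same dimension, which proves the claim.

For $N=2$, the only allowed $Z$ has $R/2$ rows of length two, so (\ref{threshold}) is also necessary for existence. The group is $Sp(2)=SL(2)$. A field with columns of heights $p\geq q$ gives a multiplet $\Phi_0,\dots,\Phi_d$ of spin $d/2$, where $d=p-q$. Here $\Phi_j$ is obtained by contracting $p-j$ indices of the first column with $\theta^1$, and all the others with $\theta^2$. Up to a factor, exchanging $\theta^1$ and $\theta^2$ turns $\Phi_j$ into $\Phi_{d-j}$.

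A single $(p,q)$ field thus has no $n$-field vertex unless $n(p+q)$ is even and $D\geq n-1+n(p+q)/2$. In that case their number is
\begin{equation}
P(nd/2)-P(nd/2-1),
\label{CS}
\end{equation}
the usual difference of weight multiplicities. Here $P(h)$ counts the unordered ways of writing $h$ as a sum of $n$ integers from $\{0,\dots,d\}$, which must be distinct if $d$ is odd. For $q=0$ these multiplicities appear in~\cite{DMS,DGMS}.

For $d=0$ there is one vertex for each $n$, and for $d=2$ one for each even $n$. For $d=1$ only the kinetic term survives, so the vector no-go theorem extends to the Curtright $(2,1)$ field and to all $(q+1,q)$ tensors. Thus the list of Ref.~\cite{CKRS} is complete for $d\leq2$.

For every $d\geq3$, that list is incomplete in high enough dimension. If $d$ is odd, the product $\Phi_0\Phi_1\cdots\Phi_d$ of all the anticommuting components is an invariant. The first mixed-symmetry example is the $(4,1)$ tensor in $D=13$:
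\begin{eqnarray}
\mathcal L&=&\varepsilon^{\mu_1\dots\mu_{13}}\varepsilon^{\nu_1\dots\nu_{13}}\,
\varphi_{\mu_1\dots\mu_4|\nu_1}\;
\partial_{\mu_5}\partial_{\nu_2}\varphi_{\nu_3\dots\nu_6|\mu_6}
\nonumber\\
&&\times\,\partial_{\mu_7}\partial_{\nu_7}\varphi_{\mu_8\mu_9\mu_{10}\nu_8|\nu_9}\;
\partial_{\mu_{11}}\partial_{\nu_{10}}\varphi_{\nu_{11}\nu_{12}\nu_{13}\mu_{12}|\mu_{13}} .
\label{ex41}
\end{eqnarray}
It is the only second order self-interaction of this field. If $d\geq4$ is even, the invariants are those of a binary form of degree $d$. They include $d-2\geq2$ algebraically independent ones, so their number in degree $n$ is unbounded, whereas Ref.~\cite{CKRS} has at most one vertex for each $n$. For instance, the $(5,1)$ tensor has a cubic vertex in $D=11$,
\begin{equation}
\mathcal L=\varepsilon^{\mu_1\dots\mu_{11}}\varepsilon^{\nu_1\dots\nu_{11}}\,
\varphi_{\mu_1\dots\mu_5|\nu_1}\;
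\partial_{\mu_6}\partial_{\nu_2}\varphi_{\nu_3\dots\nu_7|\mu_7}\;
\partial_{\mu_8}\partial_{\nu_8}\varphi_{\mu_9\mu_{10}\mu_{11}\nu_9\nu_{10}|\nu_{11}} .
\label{ex51}
\end{equation}
To see that it is not a total derivative, note that it corresponds to the monomial $\Phi_0\Phi_4\Phi_2$. This monomial occurs in the cubic invariant $\det(\Phi_{i+j})_{0\leq i,j\leq2}$, with the $\Phi_j$ suitably normalized. Distinct monomials are orthogonal for the $SU(2)$-invariant scalar product, so its invariant projection is nonzero.

\section{Higher order and mixed actions}
\label{sec5}

For some fields, the restriction to exactly $N$ derivatives costs nothing. Apply the lemma with $m=1$ and with $j$ in place of $N$. It shows that no linear combination of $j$-th derivatives of $\varphi$ is gauge invariant if $j<Y_1$. These derivatives can therefore be shifted at will at a given point, by a parameter homogeneous of degree $j+1$ which leaves all other orders untouched there. So a gauge invariant function of the fields involves $\varphi$ only through derivatives of order at least $Y_1$.

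It follows that \emph{if every field has $N$ columns, the actions (\ref{action}) give all gauge invariant, Poincar\'e covariant Lagrangian equations of order at most $N$}, apart from tadpoles. In particular, Sec.~\ref{sec4} lists all second order equations of this kind for two-column fields.

Take for example a symmetric tensor of rank $s$, and $N=s$. A product of $n$ such tensors contains only diagrams with $ns$ boxes and at most $n$ rows, so $Z_1\leq s$ forces $Z$ to be the $n\times s$ rectangle. It occurs once, and a permutation of the fields multiplies it by the $s$-th power of its sign, as (\ref{pleth}) requires. The complete list is then
\begin{equation}
I=\int d^Dx\,d^{sD}\theta\;e^\Omega\,(\mathcal D\Phi)^{n-1}\Phi,\qquad
\Phi=\varphi_{\mu_1\dots\mu_s}\theta^{1\mu_1}\cdots\theta^{s\mu_s},
\label{spins}
\end{equation}
with $D\geq2n-1$ for even $s$ and $D=2n-1$ for odd $s$. The factor $\mathcal D\Phi$ is the curvature of de Wit and Freedman~\cite{dWF}. For $s=1$ and $2$, these are the Chern-Simons and linearized Lovelock series.

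Raising $N$ also gives interactions to fields that had none. For a single vector and even $N$, $\mathcal F_n$ consists of one row of length $n$, so (\ref{count}) yields one vertex for each even $n\leq\min(N,D)$. In four dimensions the photon thus has a unique quartic Galileon of order four,
\begin{equation}
\mathcal L=\varepsilon^{\mu\mu_1\mu_2\mu_3}\varepsilon^{\nu\nu_1\nu_2\nu_3}
\varepsilon^{\rho\rho_1\rho_2\rho_3}\varepsilon^{\sigma\sigma_1\sigma_2\sigma_3}\,
A_\mu\,A_{\nu,\mu_1\nu_1\rho_1\sigma_1}A_{\rho,\mu_2\nu_2\rho_2\sigma_2}A_{\sigma,\mu_3\nu_3\rho_3\sigma_3},
\end{equation}
whose vertex is proportional to $\prod_{i=1}^4\varepsilon(k_1,k_2,k_3,e_i)$.

The Lagrangian (\ref{pform}) is strictly gauge invariant, while (\ref{action}) is in general invariant only up to a divergence. Reference~\cite{DGMS} found strictly invariant Lagrangians for all its single-form models, and we can now decide the question for any mixture. \emph{A nonzero Galileon made of $n$ fields with $c_1,\dots,c_n$ columns has a strictly gauge invariant Lagrangian if and only if}
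\begin{equation}
c_1+\dots+c_n\leq N(n-1).
\label{BI}
\end{equation}
The condition is necessary because the vertex has $N(n-1)$ derivatives, and an invariant Lagrangian needs at least $c_i$ of them on the $i$-th field.

For sufficiency, build $\Phi_i$ from only $c_i$ linear combinations of the $\theta^A$, spanning a subspace $C_i\subset\mathbb R^N$. The multiplets $S_{Y^t}\mathbb R^N$ are irreducible, so such $\Phi_i$ span them, even if the $C_i$ are required to be in general position. It is therefore enough to treat that case. Condition (\ref{BI}) reads $\sum(N-c_i)\geq N$, so the annihilators of the $C_i$ together span the dual of $\mathbb R^N$. Choose a basis from their union, and take the dual basis as new $\theta^A$. This only rescales $\mathcal D$, and $\Omega$ remains Lorentz invariant.

Now for each $A$ some factor $\Phi_{i(A)}$ is independent of $\theta^A$. If $i(A)\neq n$, integrate its $d_A$ by parts; it can land only on $\Phi_n$. After doing so for all $A$, each $\Phi_i$ carries $d_A$ for every $\theta^A$ on which it depends. Each factor is then gauge invariant, as required. For $N=2$, (\ref{BI}) says that the vertex must contain at least one scalar or at least two forms. The models (\ref{ex41}), (\ref{ex51}) and (\ref{spins}) are thus irreducibly of Chern-Simons type.

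Fermions are easily included. Let some fields anticommute and carry a spinor index, shared by their unconstrained parameters in (\ref{gauge}). That index is a spectator in the derivation of (\ref{det}) and (\ref{BW}), and the symmetrizations merely acquire the usual signs. The only change is that $\tau$ becomes an invariant form on the product of $S_{\hat Z}E$ with the spinor spaces. The actions (\ref{action}) therefore remain complete, provided $e^\Omega$ is replaced by an arbitrary Lorentz invariant function of the $\theta$'s carrying the spinor indices.

\section{Trace constraints}
\label{sec6}

The two-derivative free actions of Fronsdal and Labastida~\cite{Fronsdal,Labastida} use constrained fields. A tensor with $r$ rows is written as a polynomial $\varphi(u^1,\dots,u^r)$, of degree $Y_i$ in the vector $u^i$. It obeys $u^i\cdot\partial_j\varphi=0$ for $i<j$, where $\partial_j=\partial/\partial u^j$. With $T_{ij}=\partial_i\cdot\partial_j$, the constraints and gauge transformations are
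\begin{equation}
T_{(ij}T_{kl)}\varphi=0,\qquad
\delta\varphi=(u^i\cdot\partial_x)\,\xi_i,\qquad T_{(ij}\xi_{k)}=0,
\label{Lab}
\end{equation}
where the $\xi_i$ are such that $\delta\varphi$ has symmetry $Y$. Fronsdal fields are the case $r=1$. Each constraint involves at least three symmetrized labels, so none has any effect if $Y_1\leq2$. For $Y_1\geq3$, the free action is itself of purely second order, which is impossible with the full symmetry (\ref{gauge}). One might therefore hope for interactions as well.

There are none. \emph{If $D\geq\max(3,2r)$, a field (\ref{Lab}) with more than $N$ columns occurs in no Galileon vertex of order $N$ with $n\geq3$, whatever the other fields.} The bound on $D$ is no restriction on the particle content, since a highest weight of the little group $SO(D-2)$ has at most $(D-2)/2$ rows. The proof shows that the vertex is invariant under rotations of this field in the plane of two momenta, and then counts boost weights. The first step is suggested by the $OSp$ formulation of free gauge fields~\cite{SZ}, and the second is in the spirit of Weinberg's analysis of massless fields~\cite{Weinberg}.

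Put the field on the first leg, and fix the other polarizations and $k_3,\dots,k_{n-1}$. The vertex is then a linear form on $\varphi$, which we write as $J(\partial_u)\varphi$. Here $J(u)$ has the same degrees and Young conditions as $\varphi$, and depends polynomially on $k_1,k_2$. Set $U^{ij}=u^i\cdot u^j$. By the first constraint (\ref{Lab}), $J$ is defined modulo the ideal $\mathcal I$ generated by the $U^{(ij}U^{kl)}$, and we write $\approx$ for equality modulo $\mathcal I$. The system (\ref{Lab}) is covariant under the $GL(r)$ mixing the $u^i$, so $J$ automatically annihilates the gauge variations belonging to other diagrams or weights. Gauge invariance is therefore the transposed statement
\begin{equation}
k\cdot\partial_iJ=U^{jl}K_{ijl}
\label{cons}
\end{equation}
for some totally symmetric polynomials $K_{ijl}$. Equation (\ref{det}) still applies, so (\ref{cons}) holds for every $k$ in the plane of $k_1$ and $k_2$. Since $U^{h(i}U^{jl)}=U^{(hi}U^{jl)}$, it implies
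\begin{equation}
U^{hi}\,k\cdot\partial_iJ\approx0 .
\label{cons2}
\end{equation}

Let $a,b$ be two vectors in that plane. Apply $U^{hi}\,b\cdot\partial_h$ to (\ref{cons}) with $k=a$. The terms where $K$ is differentiated lie in $\mathcal I$, and the others give
\begin{equation}
U^{hi}(b\cdot\partial_h)(a\cdot\partial_i)J\approx2\,(b\cdot u^l)(a\cdot\partial_l)J .
\end{equation}
The left side is symmetric in $a$ and $b$. In terms of the Lorentz generators $M(a,b)=(a\cdot u^l)(b\cdot\partial_l)-(b\cdot u^l)(a\cdot\partial_l)$, we conclude that
\begin{equation}
M(k_1,k_2)\,J(k_1,k_2)\approx0 .
\label{rot}
\end{equation}

Suppose that $J\not\approx0$. It is then nonzero on a generic plane, and by (\ref{det}) we may take there a complex null basis $k_\pm$ with $k_+\cdot k_-=1$. Put $B=M(k_+,k_-)$, and $X_v=M(k_+,v)$ for $v$ orthogonal to the plane. The $X_v$ commute, $[B,X_v]=X_v$, and $B$ is diagonalizable. As $J$ has degree $N$ in its second momentum, we can expand $J(k_+,k_-+tv)=\sum_{j=0}^Nt^jJ_j$. Equation (\ref{rot}) becomes
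\begin{equation}
BJ_0\approx0,\qquad BJ_j+X_vJ_{j-1}\approx0\quad(1\leq j\leq N+1),\qquad J_{N+1}=0 .
\end{equation}
By induction, the part of $J_j$ with $B$-eigenvalue $j$ is $(-X_v)^jJ_0/j!$. Hence $X_v^{N+1}J_0\approx0$ for all $v$, and by polarization any product of $N+1$ of the $X$'s annihilates $J_0$.

Let $J'=X_{v_1}\cdots X_{v_j}J_0$ be a nonzero product of maximal length, so that $j\leq N$. Then $X_vJ'\approx0$ and $BJ'\approx jJ'$, which together read
\begin{equation}
M(k_+,b)\,J'\approx j\,(k_+\cdot b)\,J'\quad\text{for all }b .
\label{boost}
\end{equation}
The $X$'s commute with $U^{hi}$, $k_+\cdot\partial_i$ and $u^h\cdot\partial_i$. So $J'$ obeys (\ref{cons2}) with $k=k_+$, and also $u^1\cdot\partial_iJ'=Y_1\delta_{1i}J'$. Replace the free vector $b$ in (\ref{boost}) by $u^1$, multiplying on the left. The left side becomes $(k_+\cdot u^i)(u^1\cdot\partial_i)J'-U^{1i}k_+\cdot\partial_iJ'$, and we are left with
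\begin{equation}
(Y_1-j)\,(k_+\cdot u^1)\,J'\approx0 .
\label{final}
\end{equation}

It only remains to cancel $x=k_+\cdot u^1$, and this is where the dimension enters. The solutions of $U^{ij}=0$ whose vectors span a $\rho$-dimensional space form a variety of dimension $\rho(D+r-\rho)-\rho(\rho+1)/2$. For $\rho\leq r\leq D/2$ this increases with $\rho$, up to $rD-r(r+1)/2$. Every component of $U^{ij}=0$ therefore has codimension $r(r+1)/2$ and contains points with $u^1\neq0$. Being $SO(D)$ invariant, with $D\geq3$, it cannot lie in the hyperplane $x=0$. The $U^{ij}$ ($i\leq j$) and $x$ thus form a homogeneous regular sequence, so the polynomials in $u$ are a free module over the polynomial ring $\mathbb C[U,x]$. The generators of $\mathcal I$ involve only $U$, so multiplication by $x$ is injective modulo $\mathcal I$. Equation (\ref{final}) now gives $Y_1=j\leq N$, which proves the claim.

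For $N=2$, this completes the classification of the Galileon interactions of massless bosons in their standard form. Fields with three or more columns stay free, and all other interactions are those of Sec.~\ref{sec4}.

\vskip 1.5pc
Our results concern flat space and undeformed Abelian gauge symmetries, and for $N>2$ they do not imply the absence of ghosts. We have not classified the vertices of trace-constrained fields with $3\leq Y_1\leq N$, nor those of $\gamma$-trace-constrained fermions. Whether the mixed-symmetry models can be consistently coupled to gravity, as the $p$-form examples of Ref.~\cite{DDE} were, also remains open.

\end{document}
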